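\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Martingales and Fourier decay for expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
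We give a short proof of the theorem of Sahlsten and Stevens that Gibbs measures of totally non-linear expanding interval maps have polynomial Fourier decay. The proof needs neither Dolgopyat's method nor additive combinatorics, and the only result it quotes is the classical Ruelle--Perron--Frobenius description of equilibrium states.
\end{abstract}

\maketitle

\section{Introduction}

A Borel probability measure $\mu$ on $\R$ has \textit{polynomial Fourier decay} if its Fourier transform
$$\widehat{\mu}(\xi) = \int e^{-2\pi i \xi x}\,d\mu(x), \quad \xi \in \R,$$
is $O(|\xi|^{-\alpha})$ as $|\xi| \to \infty$ for some $\alpha > 0$. For singular measures invariant under an expanding map, this property depends on the shape of the map. Invariance under $x \mapsto 3x \bmod 1$ rules it out. For continued fractions, on the other hand, Kaufman \cite{Kaufman}, Queff\'elec and Ramar\'e \cite{QR}, and Jordan and Sahlsten \cite{JS} obtained decay for measures of large dimension. Bourgain and Dyatlov \cite{BD} then treated Patterson--Sullivan measures of any dimension using Bourgain's discretised sum-product theorem \cite{Bourgain}. Sahlsten and Stevens \cite{SS} showed that the M\"obius structure of these examples is not needed, and that a cohomological form of non-linearity suffices. Our purpose is to prove their theorem by elementary means.

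We work in the setting of \cite{SS}. Let $\cA = \{1,\dots,N\}$ with $N \geq 2$, and let $I_a \subset [0,1]$, $a \in \cA$, be closed intervals whose interiors are disjoint. The map $T$ on $I = \bigcup_a I_a$ is given by full branches $T_a : I_a \to [0,1]$, which are $C^2$ diffeomorphisms with inverses $f_a : [0,1] \to I_a$. Identities at a common endpoint of two intervals are read branch by branch. We impose two conditions.
\begin{itemize}
\item[(a)] \textit{Uniform expansion}: for some $\gamma > 1$ and $D \geq 1$, every branch of every iterate $T^n$ satisfies $|(T^n)'| \geq D^{-1}\gamma^n$.
\item[(b)] \textit{Total non-linearity}: there are no $g \in C^1([0,1])$ and constants $\psi_a$ such that
$$\log|T_a'| = \psi_a + g \circ T_a - g \quad \text{on } I_a \text{ for every } a \in \cA.$$
\end{itemize}
The Markov property and bounded distortion, which are also assumed in \cite{SS}, are automatic for such maps.

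For a word $\ba = a_1\dots a_n \in \cA^n$ put $f_\ba = f_{a_1} \circ \dots \circ f_{a_n}$ and $I_\ba = f_\ba([0,1])$. Let $K = \bigcap_n \bigcup_{\ba \in \cA^n} I_\ba$. A potential $\varphi : I \to \R$ has \textit{exponentially vanishing variations} if
$$\max_{\ba \in \cA^n}\ \sup_{x,y \in I_\ba} |\varphi(x) - \varphi(y)|$$
tends to zero exponentially in $n$. An \textit{equilibrium state} of $\varphi$ is a $T$-invariant probability measure $\mu$ on $K$ that maximises $h_\mu(T) + \int \varphi\,d\mu$, where $h_\mu(T)$ is the entropy.

\begin{thm}[Sahlsten--Stevens {\cite[Theorem 1.1]{SS}}]\label{thm:main}
Let $T$ be uniformly expanding and totally non-linear, and let $\mu$ be a non-atomic equilibrium state of a potential with exponentially vanishing variations. Assume that either
\begin{itemize}
\item[(1)] $I = [0,1]$ and the maps $f_a$ are $C^2$, or
\item[(2)] the intervals $I_a$ are disjoint and the maps $f_a$ are analytic.
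\end{itemize}
Then $\mu$ has polynomial Fourier decay.
\end{thm}

The original proof combines large deviations with two deep theorems. One is Bourgain's sum-product estimate. The other is a spectral gap for complex transfer operators, proved by Dolgopyat's method \cite{Dolgopyat,Naud,Stoyanov}. Later work has extended the result to settings that we do not consider here, and has changed its proof in several ways. Baker and Sahlsten \cite{BS} and Algom, Rodriguez Hertz and Wang \cite{ARW} allowed overlaps. The proof in \cite{ARW} keeps the spectral gap and uses renewal theory in place of sum-product estimates. Baker, Khalil and Sahlsten \cite{BKS}, working in any dimension, combine the spectral gap with Khalil's $L^2$-flattening theorem \cite{Khalil}, whose proof uses additive combinatorics. Leclerc, Paukkonen and Sahlsten \cite{LPS}, who also cover parabolic systems, remove the spectral gap and keep the sum-product estimate. Lequen and Sahlsten \cite{LS} avoid all these tools for Patterson--Sullivan measures, but need the dimension to exceed $1/2$.

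Thus every earlier argument we know that applies to measures of small dimension rests on Dolgopyat's method or on additive combinatorics. The proof below uses neither, and it also needs no large deviation theorem and no renewal theory. The main point is that the flattening estimate has a direct proof by martingales, about a page long.

\begin{remark}
Several parts of the argument come from earlier work.
\begin{itemize}
\item[(1)] The overall scheme of averaging, flattening and separating frequencies is that of \cite{BKS}. It goes back to Kaufman \cite{KaufmanBC}.
\item[(2)] Flattening estimates like Proposition \ref{prop:flat} are known. They are due to Kaufman \cite{KaufmanBC} and Tsujii \cite{Tsujii} for self-similar measures. Rossi and Shmerkin \cite{RS} treated uniformly perfect measures using Shmerkin's inverse theorem \cite{Shmerkin}, and Khalil \cite{Khalil} treated higher dimensions. To our knowledge the proof in Section \ref{sec:flat} is new. The idea that a high convolution power looks Gaussian at each scale was used for entropy by Hochman \cite{Hochman}, and the first step of Lemma \ref{lma:step} is Esseen's method \cite{Esseen} for concentration functions.
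\item[(3)] Deducing non-concentration from a four-point difference of $\log|f_\ba'|$ by induction along the symbolic tree is the method of \cite{LPS}; see also \cite{BD,Leclerc}. Lemma \ref{lma:uni} is a form of the known passage from total non-linearity to uniform non-integrability \cite{AGY,Naud}.
\end{itemize}
Everything we need from these sources is proved below.
\end{remark}

\textbf{Strategy and organisation of the proof.} Section \ref{sec:prelim} records the basic properties of cylinders. In Section \ref{sec:reduction} we linearise the maps $f_\ba$ on small cylinders. This bounds $|\widehat\mu(\xi)|$ by an average of Fourier transforms of rescaled pieces of $\mu$ at the frequencies $R|f_\ba'(x)|$, where $R$ is comparable to a power of $|\xi|$. In Section \ref{sec:flat} we show that, for any $\eps > 0$, a high power of each of these transforms has integral $O(R^\eps)$ over $[0,R]$. In Section \ref{sec:nonconc} we show that, for most $x$, the proportion of the frequencies in any unit interval is at most a fixed negative power of $R$. This is the only place where non-linearity is used. Taking $\eps$ small then gives the theorem in Section \ref{sec:proof}.

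\section{Cylinders and their measures}\label{sec:prelim}

Constants implicit in $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend only on $T$ and $\varphi$.

\subsection{Symbolic preliminaries}
Let $\cA^*$ be the set of finite words, including the empty word, whose map is the identity. Write $|\ba|$ for the length of $\ba$. Let $\Sigma = \cA^\N$, and let $[\ba] \subset \Sigma$ be the set of sequences beginning with $\ba$. For $\omega \in \Sigma$ let $x_\omega$ be the unique point of $\bigcap_n I_{\omega_1\dots\omega_n}$. Then $K = \{x_\omega : \omega \in \Sigma\}$ and $x_{\ba\omega} = f_\ba(x_\omega)$.

Put $\kappa = \min_{a,x}|f_a'(x)| \in (0,1)$, so that
\begin{equation}\label{eq:size}
\kappa^{|\ba|} \leq |f_\ba'| \leq D\gamma^{-|\ba|}.
\end{equation}
Define $L_\ba = \log|f_\ba'|$ and $H_\ba = L_\ba' = f_\ba''/f_\ba'$. The chain rule gives
\begin{equation}\label{eq:chain}
L_{\ba\bb} = L_\ba \circ f_\bb + L_\bb, \qquad H_{\ba\bb} = (H_\ba \circ f_\bb)f_\bb' + H_\bb.
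\end{equation}
Iterating the second identity and summing a geometric series, we find $B$ with $|H_\ba| \leq B$ for all $\ba \in \cA^*$. Consequently
\begin{equation}\label{eq:distortion}
|f_\ba'| \geq e^{-B}|I_\ba| \quad \text{and} \quad |f_\ba''| \leq BD.
\end{equation}

For $0 < r < 1$ let $\cW(r)$ be the set of words $\bb$ with $|I_\bb| \leq r < |I_{\bb^-}|$, where $\bb^-$ is $\bb$ without its last letter. The cylinders $[\bb]$, $\bb \in \cW(r)$, form a finite partition of $\Sigma$, which becomes finer as $r$ decreases. By \eqref{eq:size} and \eqref{eq:distortion},
\begin{equation}\label{eq:stop}
e^{-B}\kappa r \leq |I_\bb| \leq r, \qquad \bb \in \cW(r).
\end{equation}

\subsection{Thermodynamic preliminaries}
We use the following classical theorem; see \cite[Chapter 1]{Bowen} or \cite[Chapters 2 and 3]{PP}.

\begin{thm}[Ruelle--Perron--Frobenius]\label{thm:rpf}
Suppose the oscillation of $\Phi : \Sigma \to \R$ on cylinders of length $n$ tends to zero exponentially. Then $\Phi$ has a unique equilibrium state $m$ for the shift. Moreover, there are $\theta \in (0,1)$ and $\Psi : \Sigma \to \R$, with oscillation $O(\theta^n)$ on cylinders of length $n$, such that
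$$\sum_{a \in \cA} e^{\Psi(a\omega)} = 1 \quad \text{and} \quad \int G\,dm = \int \sum_{a \in \cA} e^{\Psi(a\omega)}G(a\omega)\,dm(\omega)$$
for all $\omega \in \Sigma$ and all continuous $G$.
\end{thm}

Apply this to $\Phi(\omega) = \varphi(x_\omega)$. For $\ba \in \cA^n$ put
$$w_\ba(\omega) = \prod_{j=1}^n e^{\Psi(a_j \dots a_n\omega)}, \qquad p_\ba = m([\ba]), \qquad m_\ba = p_\ba^{-1}\,m|_{[\ba]}.$$
Iteration gives
\begin{equation}\label{eq:transfer}
\int G\,dm = \sum_{\ba \in \cA^n}\int w_\ba(\omega)G(\ba\omega)\,dm(\omega),
\end{equation}
and in particular $p_\ba = \int w_\ba\,dm$. With $q = \min e^\Psi \in (0,1/2]$ we also have
\begin{equation}\label{eq:weights}
\sum_{\ba \in \cA^n} w_\ba = 1, \qquad w_{\ba\bb}(\omega) = w_\ba(\bb\omega)w_\bb(\omega), \qquad q^{|\ba|} \leq w_\ba \leq (1-q)^{|\ba|}.
\end{equation}
If $\omega$ and $\omega'$ share their first $j \geq 0$ letters, then summing the oscillations of $\Psi$ gives $|\log w_\ba(\omega) - \log w_\ba(\omega')| \lesssim \theta^j$. Hence
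\begin{equation}\label{eq:gibbs}
p_\ba \lesssim w_\ba \lesssim p_\ba \quad \text{and} \quad |w_\ba(\omega) - w_\ba(\omega')| \lesssim \theta^j p_\ba.
\end{equation}

The measure $\mu$ of Theorem \ref{thm:main} is the image of $m$ under $\omega \mapsto x_\omega$. Indeed, after countable sets are removed from $\Sigma$ and $K$, this map is a bijection conjugating the shift to $T$. It therefore matches the non-atomic invariant measures of the two systems, preserving entropy and the integral of the potential. The measure $\mu$ is non-atomic by assumption, and $m$ is non-atomic by \eqref{eq:weights}. So the lift of $\mu$ does at least as well as $m$ in the variational problem, and by uniqueness it equals $m$.

\subsection{Spread of the measure}
The next lemma contains the two geometric facts about $\mu$ that we need.

\begin{lemma}\label{lma:spread}
\begin{itemize}
\item[(i)] There is $c_1 > 0$ such that, for all $0 < r < 1$ and $\bb \in \cW(r)$, the variance of $x_\omega$ under $m_\bb$ is at least $2c_1r^2$.
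\item[(ii)] For all $n \in \N$ we have $(\mu \times \mu)\{(x,y) : |x-y| < \kappa^n\} \leq 4(1-q)^n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:transfer} and \eqref{eq:gibbs}, $\int G\,dm_\bb \gtrsim \int G(\bb\omega)\,dm(\omega)$ for continuous $G \geq 0$. Using this in both variables, and then \eqref{eq:distortion} and \eqref{eq:stop}, we get
\begin{align*}
\iint |x_\omega - x_{\omega'}|^2\,dm_\bb(\omega)\,dm_\bb(\omega')
&\gtrsim \iint |f_\bb(x) - f_\bb(y)|^2\,d\mu(x)\,d\mu(y)\\
&\gtrsim r^2 \iint |x-y|^2\,d\mu(x)\,d\mu(y).
\end{align*}
The left side is twice the variance. The last integral is positive because $\mu$ is not a point mass.

(ii) The intervals $I_\ba$, $\ba \in \cA^n$, have disjoint interiors and length at least $\kappa^n$. So at most four of them meet $(x - \kappa^n, x + \kappa^n)$, and each has $p_\ba \leq (1-q)^n$.
\end{proof}

\section{Reduction to an average over frequencies}\label{sec:reduction}

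For $0 < r < 1$ and $\bb \in \cW(r)$ define
$$F_{\bb,r}(t) = \Big|\int e^{itx_\omega/r}\,dm_\bb(\omega)\Big|, \qquad t \in \R.$$
This function is even and bounded by $1$. It is also $1$-Lipschitz, because subtracting a fixed point of $I_\bb$ from $x_\omega$ does not change it, and $|I_\bb| \leq r$.

\begin{prop}\label{prop:reduction}
Let $n \geq 1$ and $2\pi|\xi| \geq \kappa^{-9n}$. Put $R = \kappa^{-4n}$ and $r = R/(2\pi|\xi|)$, and let $\bb(\omega)$ be the prefix of $\omega$ that belongs to $\cW(r)$. Then
$$|\widehat\mu(\xi)| \lesssim \int \sum_{\ba \in \cA^n} p_\ba F_{\bb(\omega),r}\big(R|f_\ba'(x_\omega)|\big)\,dm(\omega) + \kappa^n + \theta^n.$$
\end{prop}

\begin{proof}
Write $s = 2\pi|\xi|$. Then $sr = R$, $r \leq \kappa^{5n}$ and $sr^2 \leq \kappa^n$. By \eqref{eq:size}, every word in $\cW(r)$ has length at least $n$. Since $|\widehat\mu|$ is even, \eqref{eq:transfer} gives
\begin{equation}\label{eq:split}
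|\widehat\mu(\xi)| \leq \sum_{\ba \in \cA^n}\sum_{\bb \in \cW(r)} p_\bb\,\Big|\int w_\ba(\omega')e^{isf_\ba(x_{\omega'})}\,dm_\bb(\omega')\Big|.
\end{equation}
For $\omega,\omega' \in [\bb]$, Taylor's formula with \eqref{eq:distortion}, and \eqref{eq:gibbs}, give
\begin{align*}
sf_\ba(x_{\omega'}) &= sf_\ba(x_\omega) + Rf_\ba'(x_\omega)\,\frac{x_{\omega'} - x_\omega}{r} + O(\kappa^n),\\
w_\ba(\omega') &= w_\ba(\omega) + O(\theta^np_\ba).
\end{align*}
Thus, for every $\omega \in [\bb]$, the modulus in \eqref{eq:split} is
$$\lesssim p_\ba\Big(F_{\bb,r}\big(R|f_\ba'(x_\omega)|\big) + \kappa^n + \theta^n\Big).$$
Average this bound over $\omega$ with respect to $m_\bb$ and insert it in \eqref{eq:split}.
\end{proof}

\section{Flattening estimates}\label{sec:flat}

We now show that the functions $F_{\bb,r}$ are small at most frequencies.

\begin{prop}[Flattening]\label{prop:flat}
For every $\eps > 0$ there are $k \in \N$ and $C_\eps > 0$ such that, for all $0 < r < 1$, $\bb \in \cW(r)$ and $R \geq 1$,
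$$\int_0^R F_{\bb,r}(t)^{2k}\,dt \leq C_\eps R^\eps.$$
\end{prop}

The integral measures how likely an alternating sum of $2k$ independent samples is to fall within about $1/R$ of zero. We will reveal the samples one scale at a time and follow the sum with the function
$$h(x) = \frac{1}{1+x^2},$$
which satisfies
\begin{equation}\label{eq:poisson}
h(x/\rho) = \frac{\rho}{2}\int_\R e^{-\rho|t|}e^{itx}\,dt, \qquad \rho > 0.
\end{equation}
The following lemma handles a single scale. What matters is that $A$ does not depend on $\rho$ or $k$.

\begin{lemma}\label{lma:step}
There is $A \geq 1$, depending only on $c_1$, with the following property. Let $0 < \rho < 1$ and $k \geq \rho^{-4}$. Let $Y_1,\dots,Y_{2k}$ be independent real random variables with $\E Y_l = 0$, $|Y_l| \leq 1$ and $\E Y_l^2 \geq c_1$. Then $Z = k^{-1/2}(Y_1 + \dots + Y_{2k})$ satisfies
$$\E\,h\Big(\frac{y+Z}{\rho}\Big) \leq A\rho\,h(y) \quad \text{for all } y \in \R.$$
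\end{lemma}

\begin{proof}
Write $Z = U + V$, where $U$ consists of the first $k$ terms and $V$ of the last $k$. Then $U$ and $V$ are independent, and $\E U^2, \E V^2 \leq 1$.

\textbf{Step 1.} Let $Y_l'$ be an independent copy of $Y_l$. Since $\cos x \leq 1 - x^2/4$ for $|x| \leq 2$, we have
$$|\E e^{isY_l}|^2 = \E\cos\big(s(Y_l - Y_l')\big) \leq 1 - c_1s^2/2 \leq e^{-c_1s^2/2}, \qquad |s| \leq 1.$$
So $|\E e^{itU}| \leq e^{-c_1t^2/4}$ for $|t| \leq \sqrt{k}$. For larger $|t|$ we use the bound $1$. As $e^{-\rho\sqrt{k}} \leq e^{-1/\rho} \leq \rho$, formula \eqref{eq:poisson} gives, for every $z \in \R$,
\begin{equation}\label{eq:half}
\E\,h\Big(\frac{z+U}{\rho}\Big) \leq \frac{\rho}{2}\int_\R e^{-c_1t^2/4}\,dt + e^{-\rho\sqrt{k}} \leq A_0\rho,
\end{equation}
where $A_0 = 1 + \sqrt{\pi/c_1}$. The same bound holds for $V$.

\textbf{Step 2.} If $|y| \leq 1$, condition on $V$ and apply \eqref{eq:half}. This bounds the expectation in the lemma by $A_0\rho \leq 2A_0\rho\,h(y)$.

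Let $|y| > 1$. By Chebyshev's inequality, the event $|V| > |y|/4$ has probability at most $16/y^2$. Conditioning on $V$ and applying \eqref{eq:half}, we see that this event contributes at most $16A_0\rho/y^2$ to the expectation. By symmetry, so does the event $|U| > |y|/4$. Outside these two events $|y+Z| \geq |y|/2$, so $h((y+Z)/\rho) \leq 4\rho^2/y^2$. The total is at most $36A_0\rho/y^2 \leq 72A_0\rho\,h(y)$, and we take $A = 72A_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Choose $\rho \in (0,1)$ so small that $\rho^2 \leq c_1$ and $A \leq \rho^{-\eps}$. Then choose an integer $k \geq \rho^{-4}$. Write $F = F_{\bb,r}$.

\textbf{Step 1.} On the probability space $([\bb],m_\bb)$ consider the random variable $X = x_\omega/r$. For $j \geq 0$ let $\cF_j$ be the finite $\sigma$-algebra whose atoms are the cylinders $[\bc] \subset [\bb]$ with $\bc \in \cW(\rho^jr)$. These $\sigma$-algebras increase with $j$, and $\cF_0$ is trivial. Put $X_j = \E(X \mid \cF_j)$.

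On an atom $[\bc]$ of $\cF_j$, the variables $X$, $X_j$ and $X_{j+1}$ all take values in the interval $r^{-1}I_\bc$. Therefore
\begin{equation}\label{eq:incr}
|X - X_j| \leq \rho^j \quad \text{and} \quad |X_{j+1} - X_j| \leq \rho^j.
\end{equation}
By orthogonality and Lemma \ref{lma:spread}(i) at the scale $\rho^jr$,
\begin{equation}\label{eq:var}
\begin{split}
\E\big((X_{j+1} - X_j)^2 \mid \cF_j\big) &= \Var(X \mid \cF_j) - \E\big((X - X_{j+1})^2 \mid \cF_j\big)\\
&\geq 2c_1\rho^{2j} - \rho^{2j+2} \geq c_1\rho^{2j}.
\end{split}
\end{equation}

\textbf{Step 2.} Take the product of $2k$ copies of this probability space, mark the copies by superscripts, and put
$$S = \frac{1}{\sqrt{k}}\sum_{l=1}^{2k}(-1)^lX^{(l)}, \qquad S_j = \frac{1}{\sqrt{k}}\sum_{l=1}^{2k}(-1)^lX_j^{(l)}.$$
Since $X_0$ is constant, $S_0 = 0$. Condition on a product of $2k$ atoms of $\cF_j$. Then $y = S_j/\rho^j$ is constant, and the variables
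$$Y_l = (-1)^l\rho^{-j}\big(X_{j+1}^{(l)} - X_j^{(l)}\big)$$
are independent with mean zero. By \eqref{eq:incr} and \eqref{eq:var} they satisfy the hypotheses of Lemma \ref{lma:step}. In the notation of that lemma, $S_{j+1}/\rho^{j+1} = (y+Z)/\rho$. Averaging over the atoms gives
$$\E\,h(S_{j+1}/\rho^{j+1}) \leq A\rho\,\E\,h(S_j/\rho^j),$$
and so $\E\,h(S_j/\rho^j) \leq (A\rho)^j$ for all $j$. By \eqref{eq:incr} we have $|S - S_j| \leq 2\sqrt{k}\rho^j$. Since $h(x) \leq 2(1 + (x-x')^2)h(x')$ for all real $x,x'$, we conclude that
\begin{equation}\label{eq:smallball}
\E\,h(S/\rho^j) \leq 10k(A\rho)^j.
\end{equation}

\textbf{Step 3.} Half of the signs in $S$ are positive, so $\E e^{itS} = F(t/\sqrt{k})^{2k}$. By \eqref{eq:poisson} and a change of variable,
$$\E\,h(S/\rho^j) = \rho^j\sqrt{k}\int_0^\infty e^{-\rho^j\sqrt{k}\,t}F(t)^{2k}\,dt \geq \rho^je^{-\sqrt{k}}\int_0^{\rho^{-j}}F(t)^{2k}\,dt.$$
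Choose $j \geq 0$ with $R \leq \rho^{-j} < R/\rho$. Then \eqref{eq:smallball} and $A \leq \rho^{-\eps}$ give
\[
\int_0^R F(t)^{2k}\,dt \leq 10ke^{\sqrt{k}}A^j \leq 10ke^{\sqrt{k}}(R/\rho)^\eps. \qedhere
\]
\end{proof}

\section{Total non-linearity and non-concentration}\label{sec:nonconc}

It remains to show that the frequencies in Proposition \ref{prop:reduction} do not cluster. Recall that $L_\ba = \log|f_\ba'|$, and define
$$Q_n(x) = \sum_{\ba,\bc \in \cA^n} p_\ba p_\bc\,\one\big\{|L_\ba(x) - L_\bc(x)| \leq \kappa^{3n}\big\}.$$

\begin{prop}[Non-concentration]\label{prop:nonconc}
In both cases of Theorem \ref{thm:main} there is $\beta \in (0,1)$ such that $\int Q_n\,d\mu \lesssim \beta^n$ for all $n \in \N$.
\end{prop}

We first find two suffixes that keep the derivatives $H_\ba = L_\ba'$ apart.

\begin{lemma}\label{lma:uni}
There are $c_2 > 0$, $\ell \geq 1$ and $\bu,\bv \in \cA^\ell$ such that
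$$|H_{\ba\bu}(x) - H_{\bc\bv}(x)| \geq c_2 \quad \text{for all } \ba,\bc \in \cA^* \text{ and } x \in [0,1].$$
\end{lemma}

\begin{proof}
Let $1^j$ be the word consisting of $j$ copies of the letter $1$. By \eqref{eq:size} and \eqref{eq:chain}, $|H_{\ba\bb} - H_\bb| \leq BD\gamma^{-|\bb|}$. Hence there is a continuous function $H$ on $[0,1]$ such that $H_{\ba1^j} \to H$ as $j \to \infty$, uniformly in $x$ and $\ba$. Using \eqref{eq:chain} again, for each letter $b \in \cA$ we get
\begin{equation}\label{eq:limit}
H_{\ba1^jb} - H_{\bc1^{j+1}} \longrightarrow G_b := (H \circ f_b)f_b' + H_b - H,
\end{equation}
uniformly in $x$, $\ba$ and $\bc$.

Suppose that every $G_b$ vanishes identically, and let $g$ be a primitive of $-H$. Then $L_b - g \circ f_b + g$ has derivative $G_b = 0$, so it equals a constant $-\psi_b$. Composing with $T_b$ gives $\log|T_b'| = \psi_b + g \circ T_b - g$ on $I_b$, contrary to total non-linearity. So we may fix $b$ with $G_b \not\equiv 0$.

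We claim that $G_b$ is non-zero at some point of $K$. In case (1) this is clear, since $K = [0,1]$. In case (2) it suffices to show that $H$ is analytic on $[0,1]$, because then $G_b$ has finitely many zeros, while $K$ is infinite. Let $z$ be the fixed point of $f_1$. By \eqref{eq:size}, $0 < |f_1'(z)| \leq \gamma^{-1}$. So there is a complex disc $\Omega$ centred at $z$ on which $f_1$ and $H_1$ are holomorphic and bounded, and $\sup_\Omega|f_1'| < 1$. Then $f_1(\Omega) \subset \Omega$, and
$$H_{1^j} = \sum_{s=0}^{j-1}(H_1 \circ f_{1^s})f_{1^s}'$$
converges uniformly on $\Omega$. Thus $H$ is analytic on $\Omega \cap [0,1]$. Passing to the limit in \eqref{eq:chain} gives $H = (H \circ f_{1^j})f_{1^j}' + H_{1^j}$. Taking $j$ so large that $I_{1^j} \subset \Omega$ proves the claim.

By the claim and continuity, there are $\eta > 0$ and a word $\bd$ with $|G_b| \geq 2\eta$ on $I_\bd$. Fix $j$ so large that the error in \eqref{eq:limit} is at most $\eta$, and put $\bu = 1^jb\,\bd$ and $\bv = 1^{j+1}\bd$. By \eqref{eq:chain},
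\[
|H_{\ba\bu} - H_{\bc\bv}| = \big|(H_{\ba1^jb} - H_{\bc1^{j+1}}) \circ f_\bd\big|\,|f_\bd'| \geq \eta\kappa^{|\bd|} =: c_2. \qedhere
\]
\end{proof}

Put $\Delta_\ba(x,y) = L_\ba(x) - L_\ba(y)$. We now read $\ba$ from the right in blocks of length $\ell$. Each block gives $\Delta_\ba(x,y)$ a definite chance of missing a given short interval.

\begin{lemma}\label{lma:tree}
Let $n \geq 0$, $x,y \in [0,1]$ and $\omega \in \Sigma$. If $J$ is an interval of length $|J| < c_2\kappa^n|x-y|$, then
$$\sum_{\ba \in \cA^n} w_\ba(\omega)\,\one\{\Delta_\ba(x,y) \in J\} \leq (1-q^\ell)^{\lfloor n/\ell\rfloor}.$$
The same bound holds with $p_\ba$ in place of $w_\ba(\omega)$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n < \ell$ the bound is trivial. For $n \geq \ell$, by \eqref{eq:weights} the sum equals
$$\sum_{\bb \in \cA^\ell} w_\bb(\omega)\sum_{\ba \in \cA^{n-\ell}} w_\ba(\bb\omega)\,\one\{\Delta_{\ba\bb}(x,y) \in J\}.$$
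We have $\Delta_{\ba\bb}(x,y) = \Delta_\ba(f_\bb(x),f_\bb(y)) + \Delta_\bb(x,y)$ and $|f_\bb(x) - f_\bb(y)| \geq \kappa^\ell|x-y|$. The induction hypothesis, applied to the interval $J - \Delta_\bb(x,y)$, therefore bounds each inner sum by $(1-q^\ell)^{\lfloor n/\ell\rfloor - 1}$.

By Lemma \ref{lma:uni}, each continuous function $H_{\ba\bu} - H_{\bc\bv}$ has constant sign. Integrating it between $y$ and $x$ gives
$$|\Delta_{\ba\bu}(x,y) - \Delta_{\bc\bv}(x,y)| \geq c_2|x-y| > |J| \quad \text{for all } \ba,\bc.$$
So the inner sum vanishes for $\bb = \bu$ or for $\bb = \bv$. The remaining words $\bb$ have total weight at most $1 - q^\ell$, which completes the induction. The last assertion follows by integrating in $\omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonconc}]
Since $Q_n \leq 1$, we may assume that $4\kappa^n < c_2$. Let $E_{\ba,\bc} = \{x : |L_\ba(x) - L_\bc(x)| \leq \kappa^{3n}\}$. If $x$ and $y$ both lie in $E_{\ba,\bc}$, then $\Delta_\ba(x,y)$ lies in the closed interval $J_\bc(x,y)$ of length $4\kappa^{3n}$ centred at $\Delta_\bc(x,y)$. By the Cauchy--Schwarz inequality,
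\begin{align*}
\Big(\int Q_n\,d\mu\Big)^2 &\leq \sum_{\ba,\bc \in \cA^n} p_\ba p_\bc\,\mu(E_{\ba,\bc})^2\\
&\leq \iint \sum_{\bc \in \cA^n} p_\bc \sum_{\ba \in \cA^n} p_\ba\,\one\{\Delta_\ba(x,y) \in J_\bc(x,y)\}\,d\mu(x)\,d\mu(y).
\end{align*}
By Lemma \ref{lma:spread}(ii), the pairs with $|x-y| < \kappa^n$ contribute at most $4(1-q)^n$. For all other pairs $4\kappa^{3n} < c_2\kappa^n|x-y|$, so Lemma \ref{lma:tree} bounds the sum over $\ba$ by $(1-q^\ell)^{\lfloor n/\ell\rfloor}$. The proposition follows with $\beta = (1-q^\ell)^{1/(2\ell)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $\beta$ from Proposition \ref{prop:nonconc} and define $\eps > 0$ by $\kappa^{4\eps} = \beta^{1/4}$. Let $k$ be given by Proposition \ref{prop:flat} for this $\eps$. These numbers depend only on $T$ and $\varphi$.

Given $\xi$, let $n$ be the largest integer with $\kappa^{-9n} \leq 2\pi|\xi|$. We take $|\xi|$ so large that $n \geq 1$ and $D\gamma^{-n} \leq 1$. Let $R = \kappa^{-4n}$ and $r$ be as in Proposition \ref{prop:reduction}, and let $M$ be the integral appearing there. Note that $R^\eps = \beta^{-n/4}$.

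Fix $\omega \in \Sigma$, and write $F = F_{\bb(\omega),r}$ and $t_\ba = R|f_\ba'(x_\omega)|$ for $\ba \in \cA^n$. By \eqref{eq:size}, $\kappa^{-3n} \leq t_\ba \leq R$. Let $J$ be one of the intervals $[j,j+1)$ with $j = 0,\dots,\lfloor R\rfloor$. If $t_\ba,t_\bc \in J$, then
$$|L_\ba(x_\omega) - L_\bc(x_\omega)| = |\log t_\ba - \log t_\bc| \leq \kappa^{3n}.$$
Hence
$$\sum_{\ba\,:\,t_\ba \in J} p_\ba \leq Q_n(x_\omega)^{1/2}.$$
Moreover, $F$ is $1$-Lipschitz and $0 \leq F \leq 1$, so
$$\sup_J F^{2k+1} \leq \int_J F^{2k+1}\,dt + \int_J |(F^{2k+1})'|\,dt \leq (2k+2)\int_J F^{2k}\,dt.$$
Multiply the last two estimates and sum over $J$. By Proposition \ref{prop:flat},
$$\sum_{\ba \in \cA^n} p_\ba F(t_\ba)^{2k+1} \lesssim Q_n(x_\omega)^{1/2}\int_0^{R+1}F^{2k}\,dt \lesssim R^\eps Q_n(x_\omega)^{1/2},$$
uniformly in $\omega$. Now integrate in $\omega$. Jensen's inequality on both sides and Proposition \ref{prop:nonconc} give
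$$M^{2k+1} \lesssim R^\eps\Big(\int Q_n\,d\mu\Big)^{1/2} \lesssim \beta^{-n/4}\beta^{n/2} = \beta^{n/4}.$$
By Proposition \ref{prop:reduction},
$$|\widehat\mu(\xi)| \lesssim \beta^{n/(8k+4)} + \kappa^n + \theta^n.$$
Define $\alpha > 0$ by $\kappa^{9\alpha} = \max\{\beta^{1/(8k+4)},\kappa,\theta\}$. Since $\kappa^{9n} \lesssim |\xi|^{-1}$, we obtain $|\widehat\mu(\xi)| \lesssim |\xi|^{-\alpha}$. \qed

\end{document}
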